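\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{thm1}{Theorem}[section]
\newtheorem{lemma}[thm1]{Lemma}
\newtheorem{cor}[thm1]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm1]{Remark}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Four bimolecular reactions suffice for chaos\\ in chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inheritance results let us infer the behaviour of large chemical reaction networks (CRNs) from that of small ones, and so lead us to ask how small a CRN with a given behaviour can be. Here this question is addressed for chaos. We prove that the mass action network $\X+\Z\to2\X$, $\X+\Y\to2\Y$, $\Y+\A\to\Z$, $0\to\A$ admits Smale horseshoes, H\'enon-like strange attractors, and infinitely many coexisting stable periodic orbits. No mass action CRN with fewer reactions, or with lower rank, molecularity or deficiency, admits a horseshoe. We also prove that horseshoes occur in a mass-conserving bimolecular CRN with four species and four reactions, and in a quadratic CRN with three species and four reactions. In these two classes the numbers of species and of reactions are then both the least possible. By inheritance, enlargements of the first network admit arbitrarily many stable periodic orbits. The proofs do not use a computer.
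\end{abstract}

\section{Introduction}

One way to understand the dynamics of a chemical reaction network (CRN) is to look for smaller networks within it. Inheritance theorems \cite{JS,B18,B23,BBH} list enlargements of a CRN under which multistationarity, oscillation and bifurcations survive. To use them we need a stock of small networks whose behaviour is known with certainty. Banaji \cite{B23}, having collected six such enlargements into one theorem, proposed identifying the networks which have nontrivial behaviour and are minimal with respect to these enlargements.

For local phenomena much is known. Wilhelm and Heinrich \cite{WH} and Wilhelm \cite{W} found smallest networks with Andronov--Hopf bifurcation and with bistability. Banaji and Boros \cite{BB} classified the smallest bimolecular networks with Andronov--Hopf bifurcation. These have four reactions, and some admit two periodic orbits at once.

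Chaos has been harder to treat. Simulations going back to R\"ossler \cite{Ros}, Willamowski and R\"ossler \cite{WR}, and Arneodo \emph{et al} \cite{ACT} indicate that it occurs with three species. Rigorous constructions have mainly transplanted a known chaotic system into chemistry, at the cost of many reactions. Susits and T\'oth \cite{ST} realise the Lorenz system with twelve reactions of order up to four. They leave open the problem of finding simpler networks, for example weakly reversible ones or ones of low deficiency. Plesa \cite{P1,P2} obtains quadratic networks from polynomial systems whose chaos is assumed to be robust. Closest to our subject is the computer search of Plesa and Sprott \cite{PS}, which gives quadratic three-species systems with as few as four reactions. There the evidence for chaos is numerical, and product complexes are not required to be bimolecular. We know of no earlier proof of chaos in a network with four reactions.

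Our main result, Theorem~\ref{thmmain}, says the following.
\begin{quote}
Four bimolecular reactions, the fewest which can produce an Andronov--Hopf bifurcation, can already produce strange attractors and infinitely many stable oscillations.
\end{quote}
In particular, the number of stable periodic orbits of a bimolecular CRN cannot be bounded in terms of its size. For comparison, the networks with $N$ stable limit cycles constructed by Erban and Kang \cite{EK} grow with $N$. In Theorem~\ref{thmsmallest} we show that the elementary lower bounds on the size of a chaotic CRN are all attained at once among quadratic CRNs, and among mass-conserving bimolecular CRNs. The examples in Section~\ref{secex} include a reversible, mass-conserving, bimolecular network of deficiency one with strange attractors.

The proofs pass through two singular limits to an explicit map of an interval. This general strategy goes back to R\"ossler's reinjection principle \cite{Ros}, and was developed for food chains by Deng and Hines \cite{DH}. Our first limit is of entry--exit type \cite{DS}, and the coordinate we use for it is related to the logarithmic variable of Hsu \cite{Hsu}. The limiting interval map has a corner. Most of the work consists in showing that, before the limit, this corner is a nondegenerate fold which produces a generic homoclinic tangency. The theorems of Newhouse, Robinson, and Mora and Viana \cite{N,Rob,MV} then apply.

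\section{Statement of the main result}

We follow the terminology of \cite{B23,BB}. Reactions are irreversible, so that a reversible reaction counts as two, and the kinetics is always mass action. A CRN defines an ODE $\dot c=\Gamma\nu(c)$, where $\Gamma$ is the stoichiometric matrix and $\nu$ is the vector of reaction rates. The \emph{rank} of the CRN is the rank of $\Gamma$. Its \emph{positive stoichiometric classes} are the intersections of the cosets of $\mathrm{im}\,\Gamma$ with the positive orthant. Hyperbolicity, stability and attraction are always meant relative to such a class. Concentrations are denoted by the lower case letters corresponding to the species.

The \emph{molecularity} of a complex is the sum of its coefficients. A CRN is \emph{quadratic} if its reactant complexes have molecularity at most two, and \emph{bimolecular} if its product complexes do too. It is \emph{mass-conserving} if some positive vector is orthogonal to $\mathrm{im}\,\Gamma$. Its \emph{deficiency} is the number of complexes, minus the number of linkage classes, minus the rank.

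We say that a CRN \emph{admits a horseshoe} if, for some rate constants, a positive stoichiometric class contains a hyperbolic periodic orbit with a transverse homoclinic orbit. By the Smale--Birkhoff theorem, an iterate of a Poincar\'e map then has a hyperbolic set conjugate to the full shift on two symbols. This property survives small changes to the rate constants. Following \cite{MV}, a \emph{strange attractor} of a map is a compact invariant set whose basin has nonempty interior, and which contains a dense orbit with a positive Lyapunov exponent. A strange attractor of a flow is the set swept out by a strange attractor of an iterate of a Poincar\'e map.

\begin{thm}
\label{thmmain}
Consider the bimolecular CRN
\begin{equation}
\tag{$\R_1$}
\X+\Z\xrightarrow{k_1}2\X,\qquad \X+\Y\xrightarrow{k_2}2\Y,\qquad \Y+\A\xrightarrow{k_3}\Z,\qquad 0\xrightarrow{k_4}\A
\end{equation}
on the positive stoichiometric class $x+y+z=1$. There exist positive $k_1,k_2^*,k_3,k_4$ such that every neighbourhood of $k_2^*$ contains
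\begin{enumerate}
\item[(i)] an interval of values of $k_2$ for which there is a horseshoe;
\item[(ii)] a set of values of $k_2$, of positive Lebesgue measure, for which there is a H\'enon-like strange attractor;
\item[(iii)] an interval in which, for a residual set of values of $k_2$, there are infinitely many linearly stable periodic orbits.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{appmain}.

\begin{remark}[The rate constants and the mechanism]
We take $(k_1,k_2,k_3,k_4)=(1/\eps,\,r/\eps,\,1/\mu,\,1)$ with $0<\eps\ll\mu\ll1$. The ratio $r$ is close to the root $r_*\approx1.385$ of the function (\ref{eqH}) below. The species $\X$ is nearly absent except during brief spikes, which convert $\Z$ into $\Y$. Between spikes, $\Y$ is titrated by the incoming $\A$. If a spike occurs while some $\Y$ remains, then the later it occurs, the more $\Y$ it leaves behind. If it occurs after $\Y$ has run out, then $\A$ has begun to accumulate, and a later spike leaves a smaller excess of $\Y$. The return map therefore rises and then falls.
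\end{remark}

\begin{remark}[Every dependent species is needed]
\label{rematom}
The linearly dependent species of $\R_1$ are $\X$, $\Y$ and $\Z$. Deleting any one of them leaves a CRN with no positive periodic orbit. Suppose we delete $\Z$, and let $(\bar x,\bar y,\bar a)$ be the positive equilibrium. Then
\[
\frac{d}{dt}\Big[(x-\bar x\log x)+(y-\bar y\log y)-(a-\bar a\log a)\Big]=\frac{k_4(a-\bar a)^2}{a\bar a},
\]
so $a$, and hence $y$ and $x$, are constant on a periodic solution. If we delete $\X$, apply the Dulac function $1/y$ to the closed subsystem for $(y,a)$. If we delete $\Y$, then $a$ is constant on a periodic solution, and the Dulac function $1/x$ applies to $(x,z)$.
\end{remark}

\section{The smallest chaotic networks}

The next theorem collects lower bounds on the size of a chaotic CRN and shows that they are attained.

\begin{thm}
\label{thmsmallest}
\begin{enumerate}
\item[(a)] A CRN which admits a horseshoe has at least four reactions, rank at least three, deficiency at least one, and a reactant complex of molecularity at least two. It has at least three species, and at least four if it is mass-conserving.
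\item[(b)] The mass-conserving bimolecular CRN
\begin{equation}
\tag{$\R_2$}
\X+\Z\xrightarrow{k_1}2\X,\qquad \X+\Y\xrightarrow{k_2}2\Y,\qquad \Y+\A\xrightarrow{k_3}2\Z,\qquad \Z\xrightarrow{k_4}\A
\end{equation}
and the quadratic CRN
\begin{equation}
\tag{$\R_3$}
\X\xrightarrow{k_1}2\X+\Y,\qquad \X+\Y\xrightarrow{k_2}2\Y,\qquad \Y+\A\xrightarrow{k_3}0,\qquad 0\xrightarrow{k_4}\A
\end{equation}
admit horseshoes. Each attains all the bounds in (a) which apply to it.
\end{enumerate}
\end{thm}

\begin{proof}
A hyperbolic periodic orbit with a homoclinic orbit has a stable, an unstable and a trivial Floquet multiplier. So the rank is at least three, which also gives the bounds on the number of species. The average of $\nu$ over a positive periodic orbit is a positive vector in $\ker\Gamma$, so the number of reactions exceeds the rank. CRNs of deficiency zero have no positive periodic orbits, by the deficiency zero theorem \cite{F}. If all reactant complexes have molecularity at most one, the ODE is affine. Scaling a periodic orbit about its mean then gives a continuum of periodic orbits, so none is hyperbolic.

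Each of $\R_1$, $\R_2$ and $\R_3$ has rank three and deficiency one. The horseshoes in (b) are constructed in Appendix~\ref{appsmall}.
\end{proof}

\begin{remark}[Other notions of chaos]
The bound of four reactions does not depend on our choice of definition. With at most three reactions, either the rank is at most two and Poincar\'e--Bendixson theory applies, or the reaction vectors are independent and some linear function increases strictly along every positive orbit.
\end{remark}

\subsection{Enlargements}

The six enlargements of \cite{B23} are as follows: (E1) adding a reaction without changing the rank; (E2) adding all inflows and outflows; (E3) adding a species without changing the rank; (E4) adding a species together with its inflow and outflow; (E5) adding $m$ reversible reactions involving new species; and (E6) splitting $m$ reactions by inserting complexes involving new species. In E5 and E6, the rows of the new stoichiometric matrix belonging to the new species must have rank $m$. Theorem~2 of \cite{B23} implies that if a CRN admits $N<\infty$ linearly stable periodic orbits on a positive stoichiometric class, then so does any CRN obtained from it by finitely many of these enlargements.

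\begin{cor}[Unboundedly many stable oscillations]
Let $\R$ be obtained from $\R_1$ by finitely many enlargements E1--E6. For every $N$, $\R$ admits $N$ linearly stable periodic orbits on one positive stoichiometric class. On the other hand, $\R_1$ is not a proper enlargement of any CRN which admits a horseshoe.
\end{cor}

\begin{proof}
For the first claim, apply the theorem just quoted to $N$ of the orbits in Theorem~\ref{thmmain}(iii). For the second, note that a proper enlargement other than E3 increases the number of reactions. By Theorem~\ref{thmsmallest}(a), only E3 could therefore be used, and only once. Remark~\ref{rematom} excludes this.
\end{proof}

\section{Examples}
\label{secex}

The three networks below admit all the behaviours in Theorem~\ref{thmmain}, along suitable curves of rate constants.

\subsection{A bimolecular network on three species}
\label{secthree}

Eliminate $z=1-x-y$ from $\R_1$ and put $\tilde x=k_2x/(k_1+k_2)$. We obtain
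\[
\dot{\tilde x}=k_1\tilde x-\frac{k_1(k_1+k_2)}{k_2}\tilde x^2-(k_1+k_2)\tilde xy,\qquad
\dot y=(k_1+k_2)\tilde xy-k_3ya,\qquad \dot a=k_4-k_3ya.
\]
These are mass action equations for
\[
\X\rightleftharpoons2\X,\qquad \X+\Y\to2\Y,\qquad \Y+\A\to0,\qquad 0\to\A.
\]
This is Lotka's scheme with logistic prey, in which the predator is removed by a reagent supplied at a constant rate.

\subsection{A mass-conserving network}

Consider the four bimolecular reactions
\[
\X+\Z\to2\X,\qquad \X+\Y\to2\Y,\qquad \Y+\A\to\Z+\B,\qquad \B\to\A
\]
on the class $x+y+z=1$, $a+b=M$, and give the last reaction the rate constant $k_4/M$. Its rate is $k_4(1-a/M)$. As $M\to\infty$, the equations for $(x,y,a)$ converge to those of $\R_1$, so Remark~\ref{remrobust} applies.

\subsection{A reversible network of deficiency one}

Adding the reverse reactions to the last example, with small rate constants, leaves the stoichiometric classes unchanged. Remark~\ref{remrobust} therefore applies also to
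\[
\X+\Z\rightleftharpoons2\X,\qquad \X+\Y\rightleftharpoons2\Y,\qquad \Y+\A\rightleftharpoons\Z+\B,\qquad \B\rightleftharpoons\A.
\]
This CRN is reversible, bimolecular and mass-conserving, and has deficiency $8-4-3=1$. It is a chaotic network of the kind sought in \cite{ST}, with the least possible deficiency.

\section{Conclusions and extensions}

The least number of reactions in a chaotic mass action CRN is four, even if we insist on bimolecular reactions and conservation of mass. At this size we already find attracting chaos, and no bound on the number of stable oscillations.

Some questions remain. For bimolecular CRNs with exactly three species, Section~\ref{secthree} shows that the least number of reactions is four or five, and we have not decided which. The network $\R_3$ fails to be bimolecular only through one product complex. For $\R_2$ and $\R_3$ we have proved the existence of horseshoes, but not of strange attractors. Finally, the proofs give no explicit bounds on $\eps$ and $\mu$, and it would be useful to know how far the chaotic region extends towards moderate rate constants.

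\appendix

\section{Proof of Theorem~\ref{thmmain}}
\label{appmain}

Several steps are carried out for $\R_2$ or $\R_3$ as well, for use in Appendix~\ref{appsmall}. We adopt the following conventions.
\begin{enumerate}
\item $w^+=\max\{w,0\}$ and $w^-=\max\{-w,0\}$.
\item \emph{Smooth convergence} means uniform convergence on compact sets of all partial derivatives, including those with respect to the parameter $r$.
\item A family of smooth functions indexed by $\mu\to0+$ is \emph{tame} if each partial derivative, of order zero or more, is $O(\mu^{-N})$ for some $N$ depending on the derivative. It is \emph{negligible} if there is $c>0$ such that each is $O(e^{-c/\mu})$. Here we differentiate with respect to the state variables and $r$, but not $\mu$.
\end{enumerate}

\subsection{Two tools}

Let $T_r$ be a $C^\infty$ family of diffeomorphisms between open subsets of the plane. Suppose it has a saddle fixed point with multipliers $0<|\lambda_s|<1<|\lambda_u|$ and invariant manifolds $W^s$, $W^u$. Write an arc of $W^s$ as the zero set of a function with nonzero gradient. Let $\Delta(w,r)$ be the value of this function along an arc of $W^u$, regularly parameterised by $w$. There is a \emph{generically unfolded quadratic homoclinic tangency} at a point where
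\begin{equation}
\label{eqtang}
\Delta=\partial_w\Delta=0,\qquad \partial_w^2\Delta\ne0,\qquad \partial_r\Delta\neq0.
\end{equation}

\begin{thm1}[Newhouse \cite{N}, Robinson \cite{Rob}, Mora and Viana \cite{MV}; see \cite{PT}]
\label{thmtang}
Suppose such a tangency occurs at $r=r_0$, where $|\lambda_s\lambda_u|<1$ and $\log|\lambda_s|/\log|\lambda_u|$ is irrational. Then every neighbourhood of $r_0$ contains an interval of parameters with transverse homoclinic points; a set of positive measure for which an iterate of $T_r$ has a H\'enon-like strange attractor; and an interval in which, for a residual set of parameters, $T_r$ has infinitely many hyperbolic attracting periodic orbits. These objects occur in any prescribed neighbourhood of the closure of the orbit of tangency.
\end{thm1}

The irrationality assumption supplies, through Sternberg's theorem, the linearising coordinates used in \cite{MV,PT}. The second tool is a standard observation about maps which are nearly one-dimensional.

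\begin{lemma}
\label{lemrank}
Let $W\subseteq\mathbb R$ be open. Suppose that maps $T_\mu(w,v)$ converge in $C^k$, $k\ge1$, on a neighbourhood of $W\times\{0\}$ to $(F(w,v),0)$. Put $f=F(\cdot,0)$, and let $p\in W$ satisfy $f(p)=p$ and $|f'(p)|>1$. For small $\mu$, $T_\mu$ has a saddle fixed point tending to $(p,0)$, with multipliers tending to $0$ and $f'(p)$. Moreover:
\begin{enumerate}
\item[(u)] If $b$ has a sequence of successive preimages in $W$ converging to $p$, along which $f'\ne0$, then $W^u$ contains a graph $v=g_\mu(w)$ over a fixed neighbourhood of $b$, and $g_\mu\to0$ in $C^k$.
\item[(s)] If the orbit of $b$ lies in $W$, with $f^n(b)=p$ and $(f^n)'(b)\neq0$, then $W^s$ contains a graph $w=s_\mu(v)$ over a fixed neighbourhood of $0$, converging in $C^k$ to a graph through $(b,0)$.
\end{enumerate}
The same holds jointly with any additional parameters. If some $b\neq p$ satisfies both hypotheses, then $T_\mu$ has a transverse homoclinic point for small $\mu$.
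\end{lemma}

\begin{proof}
The limit map has the hyperbolic fixed point $(p,0)$, with local unstable manifold $\{v=0\}$ and local stable manifold $\{F=p\}$. Local invariant manifolds exist, and depend continuously on the map in $C^k$, without any assumption of invertibility (see \cite[Section 5]{HPS} and \cite[Appendix 1]{PT}). Take finitely many images of the first and preimages of the second, and apply the inverse and implicit function theorems. The limiting graphs in (u) and (s) are transverse, which gives the last claim.
\end{proof}

\subsection{The first limit: instantaneous spikes}

Set $(k_1,k_2,k_3,k_4)=(1/\eps,r/\eps,1/\mu,1)$, with $r=1$ for $\R_2$ and $\R_3$. Eliminate $z=1-x-y$ in $\R_1$, and $z=1-x-y-a$ in $\R_2$. With $u=(y,a)$, each system takes the form
\begin{equation}
\label{eqfull}
\eps\dot x=x\,h(x,u),\qquad \dot u=\frac{x}{\eps}P(u)+Q(x,u),
\end{equation}
where
\[
\begin{array}{c|c|c|c}
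 & h & P & Q\\ \hline
\R_1 & 1-x-(1+r)y & (ry,\,0) & (-ya/\mu,\ 1-ya/\mu)\\
\R_2 & 1-x-2y-a & (y,\,0) & (-ya/\mu,\ 1-x-y-a-ya/\mu)\\
\R_3 & 1-y & (1+y,\,0) & (-ya/\mu,\ 1-ya/\mu)
\end{array}
\]
Replace $x>0$ by the coordinate $\tau=x+\eps\log x\in\mathbb R$. Write $x=x_\eps(\tau)$ and $\theta_\eps=x_\eps/(x_\eps+\eps)$. Multiplying the vector field by $\eps/(x+\eps)$ does not change its orbits, and gives
\begin{equation}
\label{eqtau}
\tau'=h(x_\eps(\tau),u),\qquad u'=\theta_\eps(\tau)P(u)+(1-\theta_\eps(\tau))\,Q(x_\eps(\tau),u).
\end{equation}
As $\eps\to0$ we will obtain two systems, one on each side of the plane $\tau=0$:
\[
\text{\emph{spike} }(\tau>0):\ \ \tau'=h(\tau,u),\ u'=P(u);\qquad
\text{\emph{recovery} }(\tau<0):\ \ \tau'=h(0,u),\ u'=Q(0,u).
\]
Call a positive point $u$ \emph{regular} if $h(0,u)>0$, the spike from $(0,u)$ first returns to $\tau=0$ at a point where $h<0$, and the ensuing recovery first returns to $\tau=0$ at a point where $h>0$. Denote this last point by $T_\mu(u)$. Regularity is an open condition. The map $T_\mu$ is a composition of transition maps between transversals, and so is a diffeomorphism onto its image, depending smoothly on $r$ and $\mu>0$. For small $\eps$, a regular point on $\tau=0$ represents a positive state of the CRN.

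\begin{lemma}
\label{lemeps}
Near any compact set of triples $(u,r,\mu)$ with $u$ regular, the Poincar\'e map of (\ref{eqtau}) between upward crossings of $\tau=0$ is defined for small $\eps$. As $\eps\to0$ it converges to $T_\mu(u)$, with all derivatives in $(u,r,\mu)$.
\end{lemma}

\begin{proof}
On $\tau>0$, the implicit function theorem at $\eps=0$ shows that $x_\eps\to\tau$ and $\theta_\eps\to1$ smoothly. On $\tau<0$ we have $x_\eps\le e^{\tau/\eps}$ and $dx_\eps/d\tau=\theta_\eps$, so $x_\eps\to0$ and $\theta_\eps\to0$ smoothly. Thus (\ref{eqtau}) converges smoothly to the spike and recovery systems off the plane $\tau=0$.

It suffices to work near one regular point. For small $\delta>0$, its limiting orbit meets $\{|\tau|\le\delta\}$ in three arcs on which $h\ne0$. Along the other two arcs the transition maps converge smoothly, since the vector fields do. Near each of the three arcs, take $\tau$ as the independent variable:
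\[
\frac{du}{d\tau}=\frac{\theta_\eps(\tau)P(u)+(1-\theta_\eps(\tau))Q(x_\eps(\tau),u)}{h(x_\eps(\tau),u)}.
\]
The functions $x_\eps$ and $\theta_\eps$ do not depend on $(u,r,\mu)$. The first converges uniformly to $\tau^+$, by monotonicity. The second lies in $[0,1]$ and converges for $\tau\ne0$. Hence the right-hand side, and each of its derivatives in $(u,r,\mu)$, is bounded, and converges uniformly in $(u,r,\mu)$ for each $\tau\neq 0$. Dominated convergence and Gronwall's inequality, applied to the equation and then to its successive variational equations, give smooth convergence of these three transition maps too.
\end{proof}

\subsection{The second limit: fast titration}

Here and in the next subsection we consider $\R_1$, with $1<r<2$, and $\R_3$. Put
\[
\kappa=\frac1{1+r},\ \ \varphi(y)=\log y+r\log(1-y)\ \ \text{for }\R_1;\qquad
\kappa=1,\ \ \varphi(y)=2\log(1+y)-y\ \ \text{for }\R_3.
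\]
In both cases $h(0,u)=1-y/\kappa$, and $\varphi'$ has the sign of $\kappa-y$.

During a spike $a$ is constant. For $\R_1$ we have $y'=ry$ and $z'=-z$, where $z=1-\tau-y$, so that $yz^r$ is constant. For $\R_3$ we have $d\tau/dy=\varphi'(y)$. In both cases $\tau$ is a strictly concave function of time which returns to zero. The spike thus takes $(y,a)$, with $y<\kappa$, to $(S(y),a)$, where
\[
S(y)>\kappa,\qquad \varphi(S(y))=\varphi(y).
\]
Note that $S'<0$ on $(0,\kappa)$, and that $S$ extends continuously to $0$. For $\R_1$ we have $S(0)=1$.

Put $w=a-y$. In both cases the recovery system is
\begin{equation}
\label{eqrec}
w'=1,\qquad \mu y'=-y(y+w),\qquad \kappa\tau'=\kappa-y.
\end{equation}
Along it $y$ decreases strictly to zero. So $\tau$ is strictly convex and returns to zero exactly once, transversally. Every positive point with $y<\kappa$ is therefore regular.

The Riccati equation in (\ref{eqrec}) has the solutions
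\begin{equation}
\label{eqric}
y=\frac{e^{-w^2/2\mu}}{\Psi(w)+C}=\mu\frac{d}{dw}\log(\Psi(w)+C),\qquad \Psi(w)=\frac1\mu\int_{-\infty}^we^{-s^2/2\mu}\,ds.
\end{equation}
Let $y_\mu$ be the solution with $C=0$, and put $a_\mu=w+y_\mu$ and $G_\mu=\kappa w-\mu\log\Psi$. A change of variable gives
\[
\frac1{y_\mu(w)}=\int_0^\infty e^{ws-\mu s^2/2}\,ds.
\]
We need three facts, valid on compact sets of $w$ as $\mu\to0$.
\begin{enumerate}
\item[(F1)] $y_\mu\to w^-$ uniformly, by monotone convergence and Dini's theorem. The convergence is smooth on $w<0$, by the last integral. The functions $y_\mu$ and $\log y_\mu$ are tame, since $y_\mu(0)=\sqrt{2\mu/\pi}$ and $(\log y_\mu)'=-a_\mu/\mu$. By (\ref{eqric}), $y_\mu$ is negligible on compact subsets of $w>0$.
\item[(F2)] $a_\mu/\mu$ is bounded below by a positive constant. Indeed, it is the mean of $s$ for the density proportional to $e^{ws-\mu s^2/2}$ on $s>0$, and this mean increases with $w$ and decreases with $\mu$.
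\item[(F3)] $G_\mu'=\kappa-y_\mu$ and $G_\mu(0)\to0$. So $G_\mu$ is tame, and converges to $G(w)=\kappa w+\frac12(w^-)^2$ in $C^1$, and smoothly off $w=0$.
\end{enumerate}
We have $G'>0$ on $(-\kappa,\infty)$. Inverses of $G$ and $G_\mu$ will always be taken on compact subintervals of this half-line. Define $D(w)=S(w^-)-w^+$ for $w>-\kappa$. Where $D>\kappa$, define
\begin{equation}
\label{eqf}
f(w)=G^{-1}\big(\tfrac12D^2-\kappa D\big)=
\begin{cases}D-2\kappa,&\kappa<D\le2\kappa,\\ D^2/(2\kappa)-D,&D\ge2\kappa.\end{cases}
\end{equation}
The corresponding functions for $\mu>0$ are
\begin{equation}
\label{eqfmu}
D_\mu=S(y_\mu)-a_\mu,\qquad E_\mu=\tfrac12D_\mu^2-\kappa D_\mu+\mu\log S(y_\mu),\qquad f_\mu=G_\mu^{-1}\circ E_\mu.
\end{equation}

\begin{lemma}
\label{lemmu}
Let $K$ be a compact interval lying in the domain of $f$ for all $r$ in a compact interval. There is $c>0$ such that, in the coordinates $(w,v)$ defined by $y=y_\mu(w)/(1+e^{-c/\mu}v)$, all points of $K\times[-1,1]$ are regular for small $\mu$, and
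\[
T_\mu(w,v)=(f_\mu(w),0)+\text{a negligible map}.
\]
The family $f_\mu$ is tame and converges uniformly to $f$. The convergence is $C^1$ where $w\ne0$, and smooth where $w\neq0$ and $f(w)\ne0$.
\end{lemma}

\begin{proof}
First write $y=y_\mu(w)/(1+\eta)$, with $|\eta|\le\mu^2$. By (F1) and (F2), $0<y<\kappa$ and $a=w+y>0$, so the point is regular.

The function $S(y)$ is tame in $(w,\eta,r)$, and at $\eta=0$ it converges smoothly to $S(w^-)$ off $w=0$. For $\R_3$ this holds because $S$ is smooth on $[0,\kappa)$. For $\R_1$, the quantity $\zeta=1-S(y)$ satisfies
\begin{equation}
\label{eqzeta}
\zeta(1-\zeta)^{1/r}=(1-y)y^{1/r}.
\end{equation}
The left side has positive derivative on $[0,1-\kappa)$, so $\zeta$ is a smooth function of $r$ and of the right side. By (F1), the right side is tame, and negligible on compact subsets of $w>0$. Together with (F3), this proves the claims about $f_\mu$.

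The recovery starts from $y=S(y)$ and $w=-d$, where $d=S(y)-a$. The function $d$ is tame and tends uniformly to $D(w)$, so $d\ge\kappa+\delta$ for some $\delta>0$. The constant in (\ref{eqric}) is
\[
C=e^{-d^2/2\mu}\left(\frac1{S(y)}-\frac1{y_\mu(-d)}\right).
\]
Integrating $\kappa\tau'=\kappa-y$ with the help of (\ref{eqric}), we find that the recovery ends at $(\hat w,\hat\eta)$, where $\hat w$ is the unique solution greater than $-d$ of
\begin{equation}
\label{eqexit}
G_\mu(\hat w)-\mu\log(1+\hat\eta)=\tfrac12d^2-\kappa d+\mu\log S(y),\qquad \hat\eta=C/\Psi(\hat w).
\end{equation}
For $\hat w\ge-\kappa$ we have $1/\Psi(\hat w)\le y_\mu(-\kappa)e^{\kappa^2/2\mu}$, and $(1/\Psi)'=-y_\mu/(\mu\Psi)$. Since $d\geq\kappa+\delta$, it follows that $C/\Psi(\hat w)$ is a negligible function of $(w,\eta,r,\hat w)$ for bounded $\hat w\geq-\kappa$.

The right side of the first equation in (\ref{eqexit}) is tame, equals $E_\mu(w)$ at $\eta=0$, and tends uniformly to $G(f(w))$. Also $G_\mu'$ is bounded away from zero near $f(K)$. By the implicit function theorem, $\hat w$ differs negligibly from $G_\mu^{-1}$ of this right side, and $\hat\eta$ is negligible, with exponent $2c$, say. The substitutions $\eta=e^{-c/\mu}v$ and $\hat\eta=e^{-c/\mu}\hat v$ give the result.
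\end{proof}

\subsection{The interval map}
\label{secmap}

Put $b_0=S(0)-2\kappa$. For $\R_1$ this is $(r-1)\kappa$, and for $\R_3$ we will see that it lies in $(0.512,0.513)$. In both cases $0<b_0<\kappa$. By (\ref{eqf}),
\begin{equation}
\label{eqorbit}
f(0)=b_0+\frac{b_0^2}{2\kappa},\qquad f(w)=b_0-w\ \ \text{on }[b_0,f(0)],\qquad f^2(0)=-\frac{b_0^2}{2\kappa}.
\end{equation}
The interval $[f^2(0),f(0)]$ lies in the domain of $f$, and we take $K$ to be a slightly larger interval.

The map $f$ takes $[0,b_0]$ decreasingly onto $[0,f(0)]$, with $|f'|=D/\kappa-1>1$ on $(0,b_0)$ and $f'(b_0)=-1$. The inverse of this branch maps the compact interval $[0,f(0)]$ into itself and strictly reduces distances. All its orbits therefore converge to its fixed point, which is
\[
p=S(0)-q,\qquad q=\sqrt{2\kappa S(0)}.
\]
Thus $|f'(p)|>1$, and
\begin{equation}
\label{eqback}
\text{each point of $(0,f(0))$ has successive preimages in $(0,b_0)$ converging to $p$.}
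\end{equation}
For the rest of this appendix we consider only $\R_1$.

\begin{lemma}
\label{lemr}
There is $r_*\in(1,2)$ at which the function $r\mapsto f^3(0)-p$ has a simple zero.
\end{lemma}

\begin{proof}
Put $y_2=-f^2(0)=(r-1)^2/(2(1+r))\in(0,\kappa)$, and note that $q=\sqrt{2/(1+r)}>\kappa$. The numbers $f^3(0)$ and $p$ are the values of (\ref{eqf}) at $D=S(y_2)$ and $D=q$. The expression (\ref{eqf}) has positive derivative in $D$, and $\varphi'<0$ on $(\kappa,1)$. It is therefore enough to find a simple zero of $H(r)=\varphi(y_2)-\varphi(q)$. Using $1-q=(r-1)/((1+r)(1+q))$, we obtain
\begin{equation}
\label{eqH}
H(r)=(2-r)\log(r-1)-\tfrac12\log(8(1+r))+r\log\frac{1+4r-r^2}{2}+r\log(1+q).
\end{equation}
On $(1,2]$ the derivatives of the four terms are at least $0$, $-\frac14$, $\log2$ and $-\frac16$ respectively; for the last, use $q'=-q/(2(1+r))$. So $H'>0$. Finally, $H\to-\infty$ as $r\to1$, while $H(2)>\log(25/4)-\log\sqrt{24}>0$.
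\end{proof}

From now on $r$ lies in a small compact interval $I\subset(1,2)$ with $r_*$ in its interior.

\subsection{The corner is a fold}

Fix $\alpha\in(0,1)$ with $\alpha^2<r-1$ on $I$. Put $\ell=\sqrt{\mu\log(1/\mu)}$ and $J_\mu=[\alpha\ell,\ell]$.

\begin{lemma}
\label{lemfold}
Let $\tilde f_\mu(w,r)$ differ negligibly from $f_\mu$ near $w=0$. For small $\mu$ and each $r\in I$, $\tilde f_\mu(\cdot,r)$ has exactly one critical point $w_\mu(r)$ in $J_\mu$, and $\partial_w^2\tilde f_\mu<0$ there. The critical value $\tilde f_\mu(w_\mu(r),r)$ converges to $f(0)$ in $C^1(I)$.
\end{lemma}

\begin{proof}
Write $y=y_\mu$, $a=a_\mu$ and $\zeta=1-S(y)$, and let primes denote $\partial_w$. All estimates are uniform on $J_\mu\times I$. At $w=\beta\ell$, (\ref{eqric}) and (\ref{eqzeta}) give
\[
y\sim(2\pi)^{-1/2}\mu^{(1+\beta^2)/2},\qquad a\sim w,\qquad \zeta\sim y^{1/r}.
\]
In particular $D_\mu=1-\zeta-a\to1$ and $ya/\mu\to0$. Hence
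\[
a'=1-\frac{ya}\mu\to1,\qquad a''=\frac a\mu\left(\frac{ya}{\mu}-\frac{ya'}{a}\right)=o(w/\mu).
\]
Put $m=-\zeta'$. Logarithmic differentiation of (\ref{eqzeta}) gives
\[
m=\frac{a\zeta B}{r\mu},\qquad B=\frac{1-ry/(1-y)}{1-\zeta/(r(1-\zeta))}\to1.
\]
So $m$ has the exact order $\mu^{(1+\beta^2-r)/(2r)}\sqrt{\log(1/\mu)}$. It tends to infinity at $\beta=\alpha$, and to zero at $\beta=1$. Moreover $B'=O((y+\zeta)a/\mu)$ and $w^2/\mu\to\infty$, so that
\[
\frac{m'}m=\frac{a'}a-\frac{aB}{r\mu}+\frac{B'}B\sim-\frac{w}{r\mu}.
\]
By (\ref{eqfmu}),
\[
E_\mu'=(D_\mu-\kappa)(m-a')+\frac{\mu m}{1-\zeta}.
\]
This tends to $+\infty$ at the left end of $J_\mu$, and to $-(1-\kappa)$ at the right end. On $J_\mu$ the values of $f_\mu$ tend to $f(0)>0$, and near this value $G_\mu$ converges smoothly to $w\mapsto\kappa w$. So $\tilde f_\mu'$ changes sign in $J_\mu$.

At any zero of $\tilde f_\mu'$ in $J_\mu$ we have $E_\mu'\to0$, and hence $m\to1$. Consequently
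\[
E_\mu''=(m-a')^2+(D_\mu-\kappa)(m'-a'')+\mu\left(\frac m{1-\zeta}\right)'\sim-\frac{(1-\kappa)w}{r\mu}\to-\infty,
\]
and so $\tilde f_\mu''\to-\infty$. Every critical point in $J_\mu$ is thus a nondegenerate maximum. It follows that there is exactly one, and that it depends smoothly on $r$.

The derivative of the critical value with respect to $r$ is $\partial_r\tilde f_\mu$. The functions $y$ and $a$ do not depend on $r$, and (\ref{eqzeta}) gives $\partial_r\zeta=O(\zeta|\log\zeta|)\to0$. Hence $E_\mu$ and $\partial_rE_\mu$ tend to $\frac12-\kappa$ and its $r$-derivative. As $f(0)=(\frac12-\kappa)/\kappa$, the last claim follows.
\end{proof}

\subsection{Completing the proof}

By Lemma~\ref{lemmu}, we may apply Lemma~\ref{lemrank} to $T_\mu$, for every $k$, on the part of the interior of $K$ where $w\neq0$ and $f(w)\ne0$. We obtain a saddle near $(p,0)$, with $\lambda_u\to f'(p)$ and $\lambda_s\to0$. Since $T_\mu$ is a diffeomorphism, $\lambda_s\ne0$.

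\emph{The unstable manifold.} By (\ref{eqback}) and Lemma~\ref{lemrank}(u), $W^u$ contains a graph over a fixed neighbourhood of $b_0$, with bounded derivatives. Near $b_0$ the family $f_\mu$ is tame and converges to $f$ in $C^1$, with $f(b_0)=0$ and $f'(b_0)=-1$. By Lemma~\ref{lemmu}, the image of this graph contains the graph of a negligible function over a fixed neighbourhood of $w=0$. Applying $T_\mu$ once more, we find that $W^u$ contains a regular curve
\[
w\mapsto\big(f_\mu(w)+e_1(w,r),\ e_2(w,r)\big),
\]
defined near $w=0$, with $e_1$ and $e_2$ negligible.

\emph{The stable manifold.} At $r=r_*$, the orbit $f(0)\mapsto f^2(0)\mapsto p$ avoids $0$, and $f'\ne0$ along it. Let $s(r)$ be the solution of $f^2(s)=p$ which equals $f(0)$ at $r_*$. By Lemma~\ref{lemrank}(s), $W^s$ contains a graph $w=s_\mu(v,r)$ converging smoothly to $w=s(r)$. By Lemma~\ref{lemr}, $f(0)-s(r)$ has a simple zero at $r_*$. Shrink $I$ so that its derivative does not vanish on $I$.

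\emph{The tangency.} The separation between these two curves is
\[
\Delta(w,r)=f_\mu(w)+e_1-s_\mu(e_2,r)=\tilde f_\mu(w,r)-s_\mu(0,r),
\]
where $\tilde f_\mu-f_\mu$ is negligible. By Lemma~\ref{lemfold}, $\Delta(\cdot,r)$ has a unique critical point in $J_\mu$. It is nondegenerate, and the critical value tends to $f(0)-s(r)$ in $C^1(I)$. So, for each small $\mu$, the equations $\Delta=\partial_w\Delta=0$ have a unique solution in $J_\mu\times I$, and it satisfies (\ref{eqtang}). By the implicit function theorem this solution is continuous in $\mu$. Its $r$-coordinate tends to $r_*$.

\emph{Returning to the CRN.} Along this curve of tangencies, $\lambda_s\lambda_u\to0$ and $\rho:=\log|\lambda_s|/\log|\lambda_u|\to-\infty$ as $\mu\to0$. Choose small $0<\mu_1<\mu_2$ at which $\rho$ takes different values, with $|\lambda_s\lambda_u|<1$ on $[\mu_1,\mu_2]$. For $\mu$ in this interval, the closures of the orbits of tangency form a compact set of regular points, so Lemma~\ref{lemeps} applies. By (\ref{eqtang}), the Jacobian of $(\Delta,\partial_w\Delta)$ with respect to $(w,r)$ is nonsingular. Hence, for sufficiently small $\eps>0$, the Poincar\'e map of (\ref{eqfull}) has a nearby continuous curve of generically unfolded quadratic tangencies, parameterised by $\mu\in[\mu_1,\mu_2]$. Along it we still have $|\lambda_s\lambda_u|<1$, and $\rho$ is continuous with different values at the two ends. Fix $\mu$ for which $\rho$ is irrational, and apply Theorem~\ref{thmtang} with the parameter $r=\eps k_2$. Its three conclusions give (i)--(iii). \hfill$\square$

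\begin{remark}[Robustness]
\label{remrobust}
Once $\eps$ is fixed, the last paragraph applies unchanged to any smooth family of vector fields which is sufficiently close to (\ref{eqfull}), with finitely many derivatives, on a suitable compact set. All three behaviours therefore survive small regular perturbations of $\R_1$, after adjusting $r$ and $\mu$.
\end{remark}

\section{Proof of Theorem~\ref{thmsmallest}(b)}
\label{appsmall}

Transverse homoclinic points survive $C^1$ perturbations. By Lemma~\ref{lemeps}, it suffices to find one for $T_\mu$, for some $\mu>0$, whose orbit closure consists of regular points.

\subsection{The network $\R_3$}

Here $S(0)$ is the positive zero of $\varphi(y)=2\log(1+y)-y$. Since $2\log3.512=2.5123\ldots$ and $2\log3.513=2.5129\ldots$, it lies in $(2.512,2.513)$. In the notation of Section~\ref{secmap}, it follows that $b_0^2/2>0.13$ and $2.24<q<S(0)$. Now
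\[
\varphi(0)=0<\varphi(q)<\varphi(2.24)=0.111\ldots<0.114\ldots=\varphi(0.13).
\]
So there is $y_1\in(0,0.13)$ with $S(y_1)=q$, that is, $f(-y_1)=p$. By (\ref{eqorbit}), the point $b_0+y_1$ lies in $(b_0,f(0))$ and is mapped to $-y_1$. By (\ref{eqback}), it has successive preimages in $(0,b_0)$ converging to $p$. None of these points is $0$, and $f'\neq0$ at each of them. Lemma~\ref{lemmu}, and Lemma~\ref{lemrank} with $b=-y_1$, give the required homoclinic point.

\subsection{The network $\R_2$}

During a spike $y'=y$ and $z'=-z$, where $z=1-\tau-y-a$. So the spike exchanges the values of $y$ and $z$. Put
\[
w=a-y,\qquad \sigma=a+y,\qquad v=\min\{y,a\}=\tfrac12(\sigma-|w|).
\]
We use $(w,v)$ as coordinates where $w\neq0$. After the spike, $w=-D$, where $D=1-\frac12(3\sigma+w)$ is evaluated before the spike. The exchange makes sense also at $v=0$, and we use it to define $T_\mu$ there. The recovery system is
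\begin{equation}
\label{eqrec2}
w'=1-\sigma,\qquad \sigma'=1-\sigma-\frac{\sigma^2-w^2}{2\mu},\qquad \tau'=1-\tfrac12(3\sigma-w),
\end{equation}
on the forward invariant set $|w|\le\sigma\le1$. For this network let $G(w)=w$ for $w\ge0$, and $G(w)=2w-\log(1+w)$ for $-1<w\le0$. Let $G^{-1}$ be the inverse of $G$ on $(-\frac12,1)$.

\begin{lemma}
Let $F(w,v)=G^{-1}(G(-D))$. Then $T_\mu\to(F,0)$ in $C^1$ on compact sets where $v\ge0$, $w\ne0$, $\frac12<D<1$, $G(-D)<1$ and $F\ne0$. For small $\mu$, the points of such a set with $v>0$ are regular.
\end{lemma}

\begin{proof}
Since $z\geq D>\frac12$ before the spike, we have $z>y$ there. During recovery $v'\le1-v^2/\mu$ almost everywhere, so $v(t)\le\sqrt\mu+\mu/t$. Hence $(w,\tau)$ converges, uniformly on bounded time intervals, to the solution of
\begin{equation}
\label{eqlim2}
w'=1-|w|,\qquad \tau'=1-|w|-w^-,\qquad (w,\tau)(0)=(-D,0).
\end{equation}
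Along this solution $\tau=G(w)-G(-D)$, which first returns to zero at $w=F$, transversally. There is no early return in (\ref{eqrec2}), because $\tau'\le1+2w<0$ while $w<-\frac12$. This proves regularity and uniform convergence.

The variational equations of (\ref{eqrec2}) are
\[
\delta w'=-\delta\sigma,\qquad \delta\sigma'=-\delta\sigma-\frac\sigma\mu\Big(\delta\sigma-\frac w\sigma\,\delta w\Big),\qquad \delta\tau'=\tfrac12(\delta w-3\,\delta\sigma).
\]
Since $|w|\le\sigma$, the quantity $\max\{|\delta w|,|\delta\sigma|\}$ grows at most like $e^t$, whatever the value of $\mu$. Exclude short time intervals around $t=0$ and around the zero, if any, of the limiting $w$. At the remaining times $\sigma$ is bounded below, $w/\sigma\to\operatorname{sgn}w$, and $\delta w$ is uniformly Lipschitz. The second equation then gives
\begin{equation}
\label{eqslave}
\delta\sigma-(\operatorname{sgn}w)\,\delta w\to0.
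\end{equation}
The excluded intervals contribute arbitrarily little to $\delta w$ and $\delta\tau$. So $(\delta w,\delta\tau)$ converges uniformly to the corresponding variation of (\ref{eqlim2}), and $\delta v\to0$ near the time of return.

The velocity $(w',\sigma')$ also solves the variational equations. We have $|w'|\le1$ and $\sigma'(0)=O(1/\mu)$, and initially $\sigma>\frac12$. By the second equation, $\sigma'$ is bounded independently of $\mu$ after any fixed positive time. So (\ref{eqslave}) holds for the velocity too, and $v'\to0$ near the time of return. All these estimates are uniform on the compact set, and the implicit function theorem for the return time gives $C^1$ convergence.
\end{proof}

On $v=0$ we have $D=1-2w$ for $w>0$, and $D=1+w$ for $w<0$. For $0<w<\frac14$, the map $f=F(\cdot,0)$ is therefore $G^{-1}\circ g$, wherever $g<1$, with
\[
g(w)=4w-2-\log(2w).
\]
The function $g$ decreases from $+\infty$ to $g(\frac14)=G(-\frac12)$. Also $g(\frac18)<0$, and $g'<-4$ on $(0,\frac18)$. So $f$ has a fixed point $p\in(0,\frac18)$ with $|f'(p)|>4$, and every point of $(0,1)$ has successive preimages in $(0,\frac18)$ converging to $p$.

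Put $b=-2p$. Then $D$ takes the same value at $b$ and at $p$, so $f(b)=p$. Since $G(-\frac12)<G(b)<0$, the point $b$ has a preimage in $(0,\frac14)$. None of the points involved is $0$, and $f'\ne0$ at each. Thus $b$ satisfies both hypotheses of Lemma~\ref{lemrank}.

To apply that lemma, extend the $C^1$-small map $e=T_\mu-(F,0)$ to $v<0$ by $e(w,v)=3e(w,-v)-2e(w,-2v)$. For small $\mu$ the extended map has a transverse homoclinic point. It remains to check that the extension plays no part. At the end of a recovery both $y$ and $a$ are positive, so $T_\mu$ maps $\{v\ge0\}$ into $\{v>0\}$. The local unstable manifold is the limit of the graph transforms of $\{v=0\}$, so it lies in $\{v\ge0\}$. Being contained in its own image, it lies in $\{v>0\}$. The saddle and its homoclinic orbit therefore consist of regular points. \hfill$\square$

\end{document}
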